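\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Semi-regular polygons: a short proof]{A short proof of the
spectral determination of semi-regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polygon circumscribed about a circle is called semi-regular if its
angles are $a,\dots,a,b$ with $a\leq b$. Enciso and G\'omez-Serrano
showed that either the Dirichlet or the Neumann spectrum determines such
a polygon among convex piecewise smooth domains with straight corners.
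We give a short proof, in which their constrained optimization is
replaced by a term-by-term comparison of angles based on one secant line
of a convex function. Only three heat trace coefficients are used, and
the corners need not be straight.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\RR^2$ be a bounded piecewise smooth domain, and let
$\la_1\leq\la_2\leq\cdots$ be the eigenvalues of $-\Delta$ on~$\Om$ with
either Dirichlet or Neumann boundary conditions. Kac~\cite{Kac} asked
whether the spectrum determines~$\Om$ up to congruence. In general it
does not, as the nonconvex polygons of Gordon, Webb and
Wolpert~\cite{GWW} show.

Affirmative answers are known for particular shapes. Disks are
determined by their spectrum~\cite{Kac}, and so are ellipses of small
eccentricity among smooth domains~\cite{HZ}. If the number of sides is
given in advance, one can also hear triangles~\cite{Durso,GM} and
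regular polygons~\cite{LR}. Enciso and G\'omez-Serrano~\cite{EGS} found
a family of polygons that can be heard among convex domains with any
number of corners. Following them, we call a convex polygon
\emph{semi-regular} if it is circumscriptible (all its sides touch one
inscribed circle) and its interior angles are $a,\dots,a,b$ with
$a\leq b<\pi$. The case $a=b$ gives the regular polygons.

The purpose of this note is to give a short proof of their theorem, in
the following slightly stronger form:

\begin{theorem}\label{T.main}
A bounded convex piecewise smooth planar domain that has the same
Dirichlet spectrum, or the same Neumann spectrum, as a semi-regular
polygon~$P$ is congruent to~$P$.
\end{theorem}

Here \emph{piecewise smooth} means that the boundary consists of
finitely many regular arcs, each of class $C^\infty$ up to its
endpoints. In~\cite{EGS} the corners are also required to be
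\emph{straight}, that is, the curvature must vanish near them. Looi and
Sher~\cite{LS} removed this hypothesis in the Dirichlet case by
computing a new heat invariant of curved corners and determining its
sign. To our knowledge, the Neumann case with curved corners is new.

We now outline the argument. The first three coefficients in the
short-time expansion of the heat trace $\sum_k e^{-\la_kt}$ give the
area $|\Om|$, the perimeter $|\pd\Om|$ and the first of the two
quantities
\begin{equation}\label{ST}
S(\Om):=\sum_{k=1}^m\frac{\pi^2-\te_k^2}{\te_k}+2K\,,\qquad
T(\Om):=\sum_{k=1}^m\cot\frac{\te_k}2+\frac K2\,.
\end{equation}
Here $\te_1,\dots,\te_m$ are the interior angles at the $m\geq0$ corners
of~$\Om$, and $K:=\int_{\pd\Om}\ka\,ds$ is the total curvature of its
smooth arcs. We will show that if $\Om$ is convex and $S(\Om)=S(P)$,
then
\begin{equation}\label{chain}
\frac{|\pd\Om|^2}{4|\Om|}\geq T(\Om)\geq T(P)=\frac{|\pd P|^2}{4|P|}\,.
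\end{equation}
For isospectral domains the two ends of this chain agree, and the
equality cases identify~$\Om$.

For polygons, this strategy is that of~\cite{EGS}. The first inequality
is then a classical one due to L'Huilier, and the difficulty lies in the
second. In~\cite{EGS} it is proved by induction on the number of sides.
The base case relies on C\^{\i}rtoaje's equal variable
theorem~\cite{Cirtoaje}, and the inductive step on Lagrange multipliers
followed by a long analysis of a family of functions of two variables.
Curved sides are excluded separately, by means of the fourth heat
coefficient.

We need none of these steps. Instead we subtract from $\cot(\te/2)$ a
combination of the two constraints whose coefficients are allowed to
\emph{depend on the competitor}~$\Om$. If $P$ has $n$ sides, they are
chosen so that the resulting function decreases up to~$a$, increases
from there to the $n$th smallest angle of~$\Om$, and then decreases
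again. This writes $T(\Om)-T(P)$ as a sum of nonnegative terms, one for
each angle and one for the curvature: see~\eqref{sum} below.

The tools have clear precedents. The convexity property behind the
construction (Lemma~\ref{L.convex}) appears in the base case
of~\cite{EGS}, where it is checked with Taylor estimates. We read it off
the partial fraction expansion of $\sin^{-2}$, an idea taken from the
work of Grieser and Maronna on triangles~\cite{GM}. Interpolating at the
points where two distributions cross is a standard device in the theory
of generalized convex inequalities~\cite{KN}, and Brady~\cite{Brady}
used a related count of sign changes to find the extremal vectors of a
given length with prescribed power sums. Extremizers with the same
structure as ours also occur in the entropy bounds of Harremo\"es and
Tops{\o}e~\cite{HT}.

Section~\ref{S.extremal} contains a self-contained proof
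of~\eqref{chain} and of its equality case. In Section~\ref{S.heat} we
state the known heat trace expansion and deduce Theorem~\ref{T.main}.

\section{Semi-regular polygons as extremal domains}
\label{S.extremal}

Throughout this section $\Om$ is a bounded convex piecewise smooth
domain. Thus $\te_k\in(0,\pi)$ and $\ka\geq0$, and since the tangent
makes one full turn along the boundary,
\begin{equation}\label{turn}
\sum_{k=1}^m(\pi-\te_k)+K=2\pi\,.
\end{equation}
We will prove the following isoperimetric statement:

\begin{theorem}\label{T.extremal}
If $P$ is a semi-regular polygon and $S(\Om)=S(P)$, then
\[
\frac{|\pd\Om|^2}{|\Om|}\geq\frac{|\pd P|^2}{|P|}\,,
\]
with equality only if $\Om$ is similar to~$P$.
\end{theorem}

We begin with a fact from calculus.

\begin{lemma}\label{L.convex}
The function $g$ defined by $g(\te^{-2})=\dfrac1{2\sin^2(\te/2)}$ for
$0<\te<2\pi$ is strictly convex.
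\end{lemma}

\begin{proof}
Take the partial fraction expansion of $\sin^{-2}$ and expand the terms
with $j\neq0$ in powers of~$\te$. The odd powers cancel, leaving
\[
\frac1{2\sin^2(\te/2)}=\sum_{j\in\ZZ}\frac2{(\te-2\pi j)^2}
=\frac2{\te^2}+\sum_{l\geq0}\gamma_l\,\te^{2l}\,,\qquad
\gamma_l:=\sum_{j\geq1}\frac{4(2l+1)}{(2\pi j)^{2l+2}}>0\,.
\]
Hence $g(u)=2u+\sum_{l\geq0}\gamma_l\,u^{-l}$, and $g''>0$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{P.angles}
If $P$ is a semi-regular polygon and $S(\Om)=S(P)$, then
$T(\Om)\geq T(P)$. Equality holds only if $\Om$ is a polygon with the
same angles as~$P$, counted with multiplicity.
\end{proposition}

\begin{proof}
Let $P$ have $n-1$ angles equal to~$a$ and one equal to $b\in[a,\pi)$.
Order the angles of~$\Om$ so that $\te_1\leq\dots\leq\te_m$. Appending
angles equal to~$\pi$ changes nothing in~\eqref{ST} or~\eqref{turn}, so
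we may assume that $m\geq n$. Set $c:=\te_n$. Applying~\eqref{turn}
to~$\Om$ and to~$P$ gives $n(\pi-c)\leq2\pi\leq n(\pi-a)$, so
$a\leq c\leq\pi$.

For constants $A$ and $B$, consider
\[
F(\te):=\cot\frac\te2-A\,(\pi-\te)-B\,\frac{\pi^2-\te^2}{\te}\,,\qquad
0<\te\leq\pi\,.
\]
Then $F(\pi)=0$ and
\[
F'(\te)=\ell(\te^{-2})-g(\te^{-2})\,,\qquad\text{where }\
\ell(u):=A+B+\pi^2B\,u\,.
\]
Choose $A$ and $B$ so that $\ell$ is the secant line of~$g$ through the
points $u=a^{-2}$ and $u=c^{-2}$, or the tangent line there if $a=c$. By
Lemma~\ref{L.convex}, $F'$ vanishes at $a$ and~$c$, is positive between
them and is negative elsewhere. In particular $F'(\pi)\leq0$, and:
\begin{enumerate}
\item[(i)] on $(0,c]$, which contains $\te_k$ for $k<n$, the unique
minimum of $F$ is at~$a$;
\item[(ii)] on $[a,\pi]$, which contains $b$, the unique maximum of $F$
is at $c=\te_n$;
\item[(iii)] on $[c,\pi]$, which contains $\te_k$ for $k>n$, one has
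$F\geq F(\pi)=0$.
\end{enumerate}

Since $F'(\pi)=A+2B-\frac12$, formulas~\eqref{ST} and~\eqref{turn} give
\[
T(\Om)-2\pi A-B\,S(\Om)=\sum_{k=1}^mF(\te_k)-F'(\pi)\,K\,.
\]
Subtracting the same identity for~$P$ and using $S(\Om)=S(P)$, we obtain
\begin{multline}\label{sum}
T(\Om)-T(P)=\sum_{k<n}\big[F(\te_k)-F(a)\big]+\big[F(\te_n)-F(b)\big]\\
+\sum_{k>n}F(\te_k)+|F'(\pi)|\,K\,.
\end{multline}
Every term on the right is nonnegative by (i)--(iii), which proves the
inequality.

If $T(\Om)=T(P)$, then (i) and (ii) force $\te_1=\dots=\te_{n-1}=a$ and
$\te_n=b$. These $n$ corners already contribute $2\pi$ to~\eqref{turn}.
Hence there are no other corners and $K=0$, so that $\ka\equiv0$.
\end{proof}

It remains to relate $T$ to the area and the perimeter. This is done by
L'Huilier's inequality. For completeness we include its classical proof
by inner parallel polygons (cf.~\cite[Chapter~I]{FT}).

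\begin{lemma}\label{L.Lhuilier}
One has $4\,T(\Om)\,|\Om|\leq|\pd\Om|^2$. When $\Om$ is a polygon,
equality holds if and only if it is circumscriptible.
\end{lemma}

\begin{proof}
Suppose first that $\Om$ is a polygon, with perimeter~$L$, inradius~$r$
and $T:=T(\Om)$. For $0\leq t<r$, the points of~$\Om$ at distance greater
than~$t$ from $\pd\Om$ form a convex polygon~$\Om_t$, obtained by moving
the sides inwards by~$t$. Its perimeter is continuous in~$t$ and has
derivative $-2T(\Om_t)$, except at the finitely many times when sides
disappear. At those times the exterior angles of the merging vertices
add up. Since $\cot\frac\te2=\tan\frac{\pi-\te}2$ and the tangent is
superadditive on $[0,\frac\pi2)$, it follows that $T(\Om_t)\geq T$.
Therefore
\[
|\Om|=\int_0^r|\pd\Om_t|\,dt\leq\int_0^r(L-2Tt)\,dt
=\frac{L^2}{4T}-T\Big(r-\frac L{2T}\Big)^2\leq\frac{L^2}{4T}\,.
\]
Equality implies $r=L/(2T)$, and so $|\Om|=rL/2$. Cut $\Om$ into
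triangles whose bases are its sides and whose apex is the center of an
inscribed disk of radius~$r$. Their heights are at least~$r$, so they
must all equal~$r$, and $\Om$ is circumscriptible. Conversely, a polygon
circumscribed about a circle of radius~$r$ has $L=2rT$ and $|\Om|=r^2T$.

For a general $\Om$, divide the smooth arcs into pieces of total
curvature at most~$\varepsilon$, with $\varepsilon>0$ small. Let
$Q\supset\Om$ be the polygon cut out by the tangent lines at the
endpoints of the pieces, including both tangents at each corner. Every
corner of~$\Om$ is a vertex of~$Q$ with the same angle, and the remaining
exterior angles of~$Q$ add up to~$K$. As $\tan x\geq x$, we get
$T(Q)\geq T(\Om)$. Moreover, the part of $\pd Q$ lying over each piece is
at most $1/\cos\frac\varepsilon2$ times as long as the chord of that
piece. Hence
\[
4\,T(\Om)\,|\Om|\leq4\,T(Q)\,|Q|\leq|\pd Q|^2
\leq\frac{|\pd\Om|^2}{\cos^2(\varepsilon/2)}\,,
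\]
and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.extremal}]
Proposition~\ref{P.angles} and Lemma~\ref{L.Lhuilier} give the
chain~\eqref{chain}. If its two ends agree, then $\Om$ is a polygon with
angles $a,\dots,a,b$ by the proposition, and it is circumscriptible by
the lemma. A circumscriptible polygon is determined up to similarity by
the cyclic sequence of its angles, because its exterior angles are the
central angles between consecutive points of tangency. The list
$a,\dots,a,b$ has only one cyclic arrangement, so $\Om$ is similar
to~$P$.
\end{proof}

\begin{remark}
Although it is not needed below, the full description of the extremal
polygons in~\cite[Theorem~2]{EGS} follows as well. By~\eqref{turn},
every convex polygon has $S=4\pi+\sum_k(\pi-\te_k)^2/\te_k>4\pi$. As $b$
runs over $[\frac{n-2}n\pi,\pi)$, the value of~$S$ on the semi-regular
$n$-gon moves continuously from $4\pi+\frac{4\pi}{n-2}$ towards
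$4\pi+\frac{4\pi}{n-3}$ (towards $\infty$ if $n=3$). Thus every value in
$(4\pi,\infty)$ is taken by a semi-regular polygon. By
Theorem~\ref{T.extremal}, that polygon is, up to similarity, the only
minimizer of $|\pd\Om|^2/|\Om|$ with this value of~$S$, and hence also
the only semi-regular polygon with this value.
\end{remark}

\section{The heat trace and proof of the main theorem}
\label{S.heat}

The only spectral input is the following expansion. It is the planar
case, with pure Dirichlet or pure Neumann conditions, of the main
theorem of Nursultanov, Rowlett and Sher~\cite{NRS}.

\begin{proposition}[\cite{NRS}]\label{P.heat}
Let $\Om$ be a bounded piecewise smooth planar domain whose interior
angles lie in $(0,2\pi)$. Then, as $t\to0^+$,
\[
\sum_{k=1}^\infty e^{-\la_kt}=\frac{|\Om|}{4\pi t}
\mp\frac{|\pd\Om|}{8\sqrt{\pi t}}+\frac{S(\Om)}{24\pi}+o(1)\,,
\]
with the upper sign for Dirichlet and the lower sign for Neumann
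boundary conditions.
\end{proposition}

The generality of~\cite{NRS} is needed only to allow curved corners. For
straight corners, which is the setting of~\cite{EGS}, the formula comes
from the earlier computations for smooth boundaries~\cite{MS} and for
polygons~\cite{BS,MR}.

\begin{proof}[Proof of Theorem~\ref{T.main}]
Let $\Om$ be a bounded convex piecewise smooth domain isospectral
to~$P$. By Proposition~\ref{P.heat},
\[
|\Om|=|P|\,,\qquad|\pd\Om|=|\pd P|\,,\qquad S(\Om)=S(P)\,.
\]
Equality therefore holds in Theorem~\ref{T.extremal}, so $\Om$ is
similar to~$P$. Having the same area, the two are congruent.
\end{proof}

\end{document}
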